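\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Zitterbewegung and interaction: particles of any spin
on light-like curves in external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Lagrangian without higher derivatives for a particle of
fixed mass and arbitrary fixed spin which moves on light-like curves in
electromagnetic and gravitational fields of general form, in any dimension
$D\geq3$. It extends the free $3D$ and $4D$ model of Klishevich and
Plyushchay. The fields act at the center of mass, and we prove that this
cannot be avoided. In any bosonic model of fixed mass with Zitterbewegung,
every consistent perturbative coupling which is local at the trembling point
is trivial. If locality is dropped, every consistent coupling of our model
is equivalent to one of those constructed here.
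\vskip2mm
\noindent
{\it PACS number(s):} 11.10.Ef, 11.10.Kk, 11.30.Cp
\vskip2mm
\noindent
{\it Keywords:} Zitterbewegung; Spinning particles; Anyons;
Consistent interactions
\end{abstract}

\section{Introduction}

The Dirac electron has a time-like momentum, although the components of its
velocity have the eigenvalues $\pm c$. The two facts are reconciled by the
Zitterbewegung, and it is to the trembling coordinate that the
electromagnetic field couples. It is natural to ask for a classical model
with the same three properties: fixed mass and spin, motion with the
velocity of light, and consistent interaction with general external fields.

Models with two of these properties are known. The geometrical models on
light-like curves \cite{nr} have a Majorana-like spectrum, and the
light-like model of ref.~\cite{hes} interacts with the electromagnetic
field; in neither case is the mass fixed by a constraint. Particles of fixed
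mass and spin can be coupled to general electromagnetic and gravitational
fields in four \cite{ks,bal,lss} and in any number of dimensions
\cite{lsh}, but their world-lines are time-like and do not tremble.
Klishevich and Plyushchay \cite{kp} found a Lagrangian with fixed mass and
spin and with light-like world-lines. It describes free particles of integer
spin in $4D$ and free anyons in $3D$. They left open the inclusion of
interactions and the case of $P$-noninvariant anyon models. Equations for
free irreducible particles on light-like helices were later derived from
the geometry of world sheets \cite{kl}.

The Zitterbewegung has long been regarded as the obstacle to interaction
\cite{lsh}, because minimal coupling to non-uniform fields fails in the
particular models where it was tried \cite{lss,gkl,der}. The closest result
to ours is that of Kaparulin and Retuntsev \cite{kr}. They coupled a
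trembling anyon in flat $3D$ space-time to a general electromagnetic field
by evaluating the field at the center of mass (see also \cite{st}), and
argued from gauge invariance that there is no other choice. Their action
admits general curves on a cylinder and does not impose the velocity of
light.

In this letter we obtain three results. (A) We give a Lagrangian with all
three properties, for every $D\geq3$ and every nonzero spin, with gravity
and electromagnetism included exactly. We take the center of mass dynamics
from refs.~\cite{ks,bal,lsh} and the prescription for the fields from
ref.~\cite{kr}. The new element is a reduction to light-like curves which
leaves the physical phase space unchanged in any such background. (B) We
prove that no non-minimal terms with finitely many derivatives can make an
interaction at the trembling point consistent. This holds for all bosonic
models of fixed mass, for all external fields and to all orders. (C) We
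prove that the couplings in (A) are the most general consistent ones, even
if infinitely many derivatives are allowed. Together these results solve the
interaction problem of ref.~\cite{kp} at the classical perturbative level.

Section 2 rewrites the free model of ref.~\cite{kp} in terms of a moving
frame. Section 3 contains the construction (A), and Section 4 the proofs of
(B) and (C). The quantum spectrum is described in Section 5, and the limits
of the results are discussed in Section 6.

\section{Moving frame and Zitterbewegung}

We use the signature $(-,+,\dots,+)$. The Lagrangian of ref.~\cite{kp}, for
$D=3,4$, is
\begin{equation}\label{kp}
L_{KP}=\frac{\dot x^2}{2e}-m\,\dot x\cdot Q
-\frac{2\alpha}{1+Q^2}\sqrt{\dot Q^2},\qquad \dot Q^2>0 .
\end{equation}
Let $p$ and $\Pi$ be the momenta conjugate to $x$ and $Q$, and put
$\ell=p+mQ=\dot x/e$. Variation of $e$ gives $\ell^2=0$. Differentiating
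this relation twice with the help of the equations of motion, and using the
definition of $\Pi$, one gets the first class constraints of
ref.~\cite{kp} in the form
\begin{equation}\label{con}
\ell^2=0,\qquad \ell\cdot\Pi=0,\qquad p^2+m^2=0,\qquad
\Pi^2(1+Q^2)^2=4\alpha^2 .
\end{equation}
For $p^0>0$ their general solution is
\begin{equation}
p=mn_0,\qquad \ell=m\kappa(n_0+n_1),\qquad
\Pi=\frac{\alpha}{\kappa}\,n_2-mz_1(n_0+n_1).
\end{equation}
Here $n_0,n_1,n_2$ are orthonormal vectors, $n_0^2=-1$, the number $z_1$ is
arbitrary, $Q=(\kappa-1)n_0+\kappa n_1$ and $2\kappa=1+Q^2\neq0$. Define
$$
z_2=\frac{\alpha}{m}\Big(1-\frac1\kappa\Big),\qquad
z=z_1n_1+z_2n_2,\qquad X=x-z .
$$
Then $\Pi\cdot dQ=\alpha\,n_2\cdot dn_1+m\,z\cdot dn_0$. Since
$z\cdot n_0=0$, the canonical one-form on the constraint surface is
\begin{equation}\label{free}
p\cdot dx+\Pi\cdot dQ=m\,n_0\cdot dX+\alpha\,n_2\cdot dn_1 .
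\end{equation}
The right hand side describes an ordinary spinning particle with the center
of mass $X$ \cite{ks,bal}. The variables $z_1,z_2$ have dropped out. Thus,
the Zitterbewegung in model (\ref{kp}) is a pure gauge displacement from $X$
in the plane of the spin.

The condition $\dot Q^2>0$ also has a simple meaning. On a solution we have
$\dot x=em\kappa(n_0+n_1)$ and $\ddot x\cdot n_2=em\,\dot Q\cdot n_2$. As
$\dot Q$ is parallel to $\Pi$, we also have $\dot Q^2=(\dot Q\cdot n_2)^2$.
Therefore
\begin{equation}\label{w0}
(\dot x\cdot n_1)(\ddot x\cdot n_2)-(\dot x\cdot n_2)(\ddot x\cdot n_1)
=\pm e^2m^2\kappa\sqrt{\dot Q^2}\neq0 ,
\end{equation}
i.e.\ the velocity keeps turning in the plane of the spin. In the form
(\ref{free}), (\ref{w0}) the model can be generalized.

\section{Reduction to light-like curves in external fields}

Consider a space-time of dimension $D\geq3$ with a metric $g_{\mu\nu}$ and a
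potential $A_\mu$, subject to no field equations. Let $\cal B$ be the bundle
of oriented and time-oriented orthonormal frames $(X,n_I)$,
$I=0,\dots,D-1$, and let $\nabla$ be the covariant differential. Spin is
specified by real constants $s_1\neq0,s_2,\dots,s_r$, $r=[(D-1)/2]$:
$$
S^{\mu\nu}=\sum_{j=1}^r s_j
\big(n_{2j-1}^\mu n_{2j}^\nu-n_{2j}^\mu n_{2j-1}^\nu\big).
$$
The frame rotations preserving $S$ form a connected subgroup
$H\subset SO(D-1)$. The center of mass is described by the one-form
\begin{equation}\label{th}
\theta^M=M\,n_0\cdot dX+\sum_{j=1}^r s_j\,n_{2j}\cdot\nabla n_{2j-1}
+qA_\mu(X)dX^\mu\equiv L_0\,d\tau .
\end{equation}
Here $M$ is an $H$-invariant function on $\cal B$, built from the fields and
their derivatives at $X$, and equal to $m$ in their absence. For example,
$M=m-(g_sq/4m)F_{\mu\nu}S^{\mu\nu}$ gives the gyromagnetic ratio $g_s$.

We first recall why $L_0$ is consistent \cite{ks,lsh}. For $M=m$, variation
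of $X$ and of the frame gives the Mathisson--Papapetrou equations for
$p=mn_0$ and $S$,
\begin{equation}\label{mp}
\nabla_\tau p_\mu=f_\mu\equiv{\cal F}_{\mu\nu}\dot X^\nu,\qquad
\nabla_\tau S^{\mu\nu}=p^\mu\dot X^\nu-p^\nu\dot X^\mu ,
\end{equation}
with ${\cal F}_{\mu\nu}=qF_{\mu\nu}-\frac12R_{\mu\nu\rho\sigma}S^{\rho\sigma}$.
Differentiating the identity $S^{\mu\nu}p_\nu=0$, we find
\begin{equation}\label{vel}
(m^2+S{\cal F})\dot X=Np,\qquad N=-p\cdot\dot X .
\end{equation}
Suppose that the Euclidean operator norm in the frame $n_I$ obeys
\begin{equation}\label{weak}
\|S{\cal F}\|<m^2/\sqrt2 .
\end{equation}
Then (\ref{vel}) determines $\dot X$ up to the arbitrary factor $N$. For
$N=m$ we have $\dot X=n_0+w$, where $w=-m^{-2}S{\cal F}\dot X$ is orthogonal
to $n_0$. By (\ref{weak}), $w^2<(1+w^2)/2$, so $\dot X$ is time-like.
Conversely, (\ref{vel}) implies $p\cdot f=0$, and both equations (\ref{mp})
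are then satisfied by
$$
\nabla_\tau n_I=m^{-2}\big(p\,(f\cdot n_I)-f\,(p\cdot n_I)\big).
$$
This solution is unique up to an infinitesimal rotation from $H$.

For any $M$, the form $\theta^M$ is $H$-invariant and takes constant values
on the generators of $H$. Hence $d\theta^M$ descends to ${\cal B}/H$. We
call the background {\it regular} in a region of ${\cal B}/H$ if the kernel
of $d\theta^M$ there is one-dimensional, with time-like $\dot X$. We have
just shown that (\ref{weak}) is sufficient for $M=m$. Regularity persists
when $M-m$ and its first derivatives are small, since the rank of a two-form
cannot drop under a small perturbation, and on the odd-dimensional space
${\cal B}/H$ it is already maximal. So, regularity bounds only the size of
the fields and of the non-minimal terms.

Now introduce two scalars $z_1,z_2$, and define the position of the particle
as the end of a geodesic segment,
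\begin{equation}\label{x}
x=\exp_X(z_1n_1+z_2n_2),\qquad Y_i=\partial x/\partial z_i .
\end{equation}
In flat space-time $x=X+z$ and $Y_i=n_i$. The model is given by
\begin{equation}\label{L}
L=M\,n_0\cdot\dot X+\sum_{j=1}^r s_j\,n_{2j}\cdot\nabla_\tau n_{2j-1}
+qA_\mu(X)\dot X^\mu
+\frac{\lambda}{2}\,g_{\mu\nu}(x)\dot x^\mu\dot x^\nu ,
\end{equation}
with independent variables $X$, $n_I$, $z_i$ and $\lambda$. It contains only
first derivatives, and the action is reparametrization invariant. We
consider it on the open set of {\it trembling} curves, those for which
\begin{equation}\label{W}
W\equiv(\dot x\cdot Y_1)(\nabla_\tau\dot x\cdot Y_2)
-(\dot x\cdot Y_2)(\nabla_\tau\dot x\cdot Y_1)\neq0 .
\end{equation}
This restriction is a part of the definition of the model. By (\ref{w0}) it
is the covariant form of the restriction $\dot Q^2>0$ in (\ref{kp}).

Variation of $\lambda$ gives $\dot x^2=0$. A multiplier of a constraint on
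velocities is in general a new degree of freedom, and here this would
destroy the mass shell. Indeed, in the free case the total momentum is
$p+\lambda\dot x$, whose square equals $-m^2$ only for $\lambda=0$. However,
$L_0$ does not contain $z_i$, and variation of these two variables gives
\begin{equation}\label{lam}
\dot\lambda\,(\dot x\cdot Y_i)+\lambda\,(\nabla_\tau\dot x\cdot Y_i)=0,
\qquad i=1,2 .
\end{equation}
This is a homogeneous linear system for $(\dot\lambda,\lambda)$ with
determinant $W$. Consequently $\lambda=0$ in every background. The last term
of (\ref{L}) then drops out of the equations for $X$ and $n_I$, which become
those of $L_0$. Conversely, $\lambda=0$, $\dot x^2=0$ and the equations of
$L_0$ imply all the equations of $L$. Both components of $z$ are needed for
this argument. On a cylinder $|z|={\rm const}$, as in ref.~\cite{kr}, there
would be only one equation (\ref{lam}), a differential equation for
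$\lambda$.

It remains to show that trembling light-like curves exist. Take a solution
of $L_0$ on a compact interval, with $\dot X^2=-1$. Eq.~(\ref{x}) defines a
map $x(\tau,z)$, and $\dot x=U+\dot z_iY_i$ with $U=\partial x/\partial\tau$.
At $z=0$ we have $U=\dot X$ and $Y_i=n_i$. So there is a tube around $z=0$
in which $U$ is time-like and the $Y_i$ span a space-like plane. Let
$U_\parallel$ and $y=U_\parallel+\dot z_iY_i$ be the orthogonal projections
of $U$ and $\dot x$ onto this plane. The condition $\dot x^2=0$ reads
\begin{equation}\label{circ}
y^2=U_\parallel^2-U^2 .
\end{equation}
It places $y$ on a circle which contains $U_\parallel$ in its interior. Let
$\chi$ be the polar angle of $y$ in the basis obtained by orthonormalizing
$Y_1,Y_2$. Any function $\chi(\tau)$ turns (\ref{circ}) into a first order
system for $z_i$. Substitution into (\ref{W}) gives
\begin{equation}\label{Wchi}
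W=|Y_1\wedge Y_2|\,y^2\,\dot\chi+W_0(\tau,z,\chi)
\end{equation}
with a smooth function $W_0$. Choosing $|\dot\chi|$ large, we get a
trembling light-like curve through any point of the tube.

There are also such curves on the whole interval. Put
$(z_1,z_2)=\varrho(\cos\phi,\sin\phi)$ with constant $\varrho$, and
$t=-Y_1\sin\phi+Y_2\cos\phi$. The equation $(U+\beta t)^2=0$ has exactly one
positive root $\beta(\tau,\varrho,\phi)$, smooth up to $\varrho=0$. The
equation $\dot\phi=\beta/\varrho$ is solvable on the whole interval and
defines a light-like curve. At $\varrho=0$ the point $y$ is where the ray
from the interior point $U_\parallel$ in the direction $t$ meets the circle
(\ref{circ}), so that $\partial\chi/\partial\phi>0$. Hence
$\dot\chi=\varrho^{-1}\beta\,\partial_\phi\chi+\partial_\tau\chi$ is
uniformly large for small $\varrho$, and $W\neq0$. In the free case, with a
constant frame, $\beta=1$ and $W=1/\varrho$ for every $\varrho$. In
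particular, $s_1=1/2$ and $\varrho=s_1/m$ give Schr\"odinger's helix of
radius $1/2m$ and frequency $2m$.

Finally, the boundary term in the variation of the action is
$\theta^M+\lambda\,\dot x\cdot dx$, which equals $\theta^M$ on solutions.
The two-form on the initial data is therefore $d\theta^M$. It involves
neither $z_i$ nor $\chi$, and factoring out its kernel gives the phase space
of $L_0$. We have proved the following.

\medskip\noindent
{\bf (A)} {\it In any regular background the solutions of the model
(\ref{L}), (\ref{W}) are light-like and have $\lambda=0$. Their center of
mass and spin obey the equations of $L_0$, and every solution of $L_0$ on a
compact interval of proper time arises in this way. The constraints
$p^2=-M^2$, $S^{\mu\nu}p_\nu=0$ hold for $p=Mn_0$, and the spin values $s_j$
are fixed. The physical phase space has the same dimension,
$2(D-1)+\dim\,(SO(D-1)/H)$, as for the free particle.}

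\medskip
By (\ref{free}) and (\ref{w0}), every positive energy solution of (\ref{kp})
is a solution of the free model (\ref{L}), with $s_1=\alpha$ in $4D$. In
$3D$ the two orientations of $n_0,n_1,n_2$ give $s_1=\pm\alpha$. The $3D$
model (\ref{L}) itself has a single value of spin, and so it is a
$P$-noninvariant anyon on light-like curves.

\section{Locality and the general form of interaction}

The fields in $L_0$ are taken at $X$. Expressed through the fields at $x$,
they contain derivatives of all orders. Could another choice of non-minimal
terms, or another model, avoid this?

Consider any reparametrization invariant free model in Minkowski space with
commuting variables. Let $\Sigma$ be its constraint surface, $\theta_0$ the
canonical one-form on $\Sigma$, and $K$ the kernel of $d\theta_0$, which is
supposed to have constant rank. The kernel is generated by the first class
constraints, and the trajectories are tangent to it. We make two
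assumptions.
\begin{itemize}
\item[(i)] {\it Fixed mass.} Translations shift $x$ and leave $\theta_0$ and
the other coordinates on $\Sigma$ unchanged. The momentum
$p_\mu=\theta_0(\partial_\mu)$ obeys $p^2=-m^2<0$ on $\Sigma$.
\item[(ii)] {\it Zitterbewegung.} At a dense set of points, $K$ contains a
vector $V$ whose space-time component $v^\mu=Vx^\mu$ is not parallel to
$p^\mu$.
\end{itemize}
Assumption (ii) holds whenever the trajectories are light-like. In the
models (\ref{kp}) and (\ref{L}) one can take $V=\partial/\partial z_1$ at
fixed $X$ and $n_I$. By (i), $i_{\partial_\mu}d\theta_0=-dp_\mu$. It follows
that $Vp_\mu=0$ for all $V\in K$, and that
$$
T=p^\mu\partial_\mu
$$
belongs to $K$. Moreover, $[T,V]=0$ for every translation invariant vector
field $V$ in $K$.

By a {\it coupling} we mean a formal series of one-forms on $\Sigma$,
\begin{equation}\label{ser}
\theta=\theta_0+\theta_1+\theta_2+\dots ,
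\end{equation}
where $\theta_n$ is of degree $n$ in some set of external fields and their
derivatives at $x$, with translation invariant coefficients. Any
perturbative deformation of the constraints and of the canonical one-form
takes this form when the deformed constraints are solved order by order. The
coupling is {\it local} if each $\theta_n$ contains finitely many
derivatives; their number may grow with $n$. Two couplings are
{\it equivalent} if they differ by an exact form and a perturbative change
of variables. A coupling equivalent to $\theta_0$ is {\it trivial}. A
coupling is {\it consistent} if the first class constraints remain first
class. We shall need this only for the mass shell constraint: there is a
series $T'=T+T_1+\dots$ such that $i_{T'}d\theta=0$ for all fields.

Let $\theta$ be consistent, and let $\theta'$ be a coupling which agrees
with it below order $n$. Put $\Delta=\theta_n-\theta'_n$, and let $V$ be a
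field-independent, translation invariant vector field with
$i_Vd\theta'=0$. Then $(d\theta-d\theta')(T',V)=0$, and the lowest order of
this identity is
\begin{equation}\label{cl}
d\Delta(T,V)=T\,\Delta(V)-V\,\Delta(T)=0 .
\end{equation}
Evaluate the $n$-linear form associated with $\Delta$ on fields proportional
to $e^{k_1\cdot x},\dots,e^{k_n\cdot x}$. The result is $e^{k\cdot x}a$,
where $k=k_1+\dots+k_n$ and $a$ is a translation invariant one-form. It is a
power series in $k_1,\dots,k_n$, and a polynomial in the local case.
Eq.~(\ref{cl}) becomes
\begin{equation}\label{main}
(k\cdot p)\,a(V)=(k\cdot v+V)\,a(T).
\end{equation}

Suppose that such fields $V$, together with $T$, span $K$. We claim that
{\it $\Delta$ can be removed if $a(T)$ vanishes on the hyperplane
$k\cdot p=0$}. In that case $a(T)=(k\cdot p)\,b$, where $b$ has smooth
coefficients because $p^0\neq0$. Eq.~(\ref{main}) gives
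$a(V)=(k\cdot v+V)b$. So, if $B$ is the function of the fields which
corresponds to $e^{k\cdot x}b$, the form $\Delta-dB$ vanishes on $K$. Since
$d\theta_0$ is invertible on an invariant complement of $K$, we have
$\Delta-dB=i_Zd\theta_0$ for a vector field $Z$ of order $n$. Thus
\begin{equation}
\Delta={\cal L}_Z\theta_0+d\big(B-\theta_0(Z)\big).
\end{equation}
The change of variables generated by $-Z$ makes $\theta$ agree with
$\theta'$ through order $n$, up to an exact form, and preserves consistency.
If $a$ is a polynomial, $B$ and $Z$ are local, and locality is preserved
too.

Now let $\theta$ be local and consistent, let $\theta_n$ be its first
nonzero correction, and take $\theta'=\theta_0$. Denote by $\bar a$ the
restriction of $a(T)$ to the hyperplane $k\cdot p=0$. Extend the vector $V$
of assumption (ii) to an invariant field in $K$, and take a segment of its
integral curve on which $v$ is not parallel to $p$. The momentum, and so the
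hyperplane, is constant along this segment, and (\ref{main}) gives
\begin{equation}\label{hyp}
(k\cdot v)\,\bar a+V\bar a=0 .
\end{equation}
Suppose that $\bar a\not\equiv0$ on the segment. Let $\bar a_l$ be its
homogeneous part of the highest degree $l$ occurring there. The polynomial
$V\bar a$ has degree at most $l$, so the terms of degree $l+1$ in
(\ref{hyp}) give $(k\cdot v)\bar a_l=0$. But $k\cdot v$ is a nonzero linear
form on the hyperplane. Hence $\bar a_l=0$, a contradiction. (This counting
of degrees is familiar from the algebraic Poincar\'e lemma \cite{bbh}.)
Thus $\bar a=0$ on a dense set, and by continuity everywhere. So $\theta_n$
can be removed, and induction on $n$ gives our second result.

\medskip\noindent
{\bf (B)} {\it In a model satisfying (i) and (ii), every consistent coupling
which is local at $x$ is trivial to all orders.}

\medskip
In particular, taking $n=1$ and $k=0$, we see that $\theta_1(T)=0$ for
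constant fields. On the other hand, a particle of charge $q$ which obeys the
equivalence principle has
\begin{equation}\label{soft}
\theta_1(T)=qA\cdot p+\tfrac12h_{\mu\nu}p^\mu p^\nu
\end{equation}
for constant $A_\mu$ and $h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$, whatever its
non-minimal terms. Therefore neither electric charge nor gravity can be
coupled locally at $x$.

This last conclusion holds even if consistency is required only in
source-free fields. On the segment used above put $u=p/m$. Choose
orthonormal vectors $u_1,u_2$ orthogonal to $u$ with $u_1\cdot v\neq0$,
shortening the segment if necessary, and let $k=\zeta(u_1+iu_2)$. Then
$k^2=k\cdot u=0$, and
$$
A_\mu=u_\mu e^{k\cdot x},\qquad
h_{\mu\nu}=\Big(u_\mu u_\nu+\frac{\eta_{\mu\nu}}{D-2}\Big)e^{k\cdot x}
$$
are complex combinations of real solutions of the Maxwell and linearized
Einstein equations in vacuum. For either field $\bar a$ is a polynomial in
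$\zeta$ obeying (\ref{hyp}), so it vanishes. By (\ref{soft}) its value at
$\zeta=0$ is $-qm$ for the first field and $m^2(D-3)/(2D-4)$ for the second.
This excludes charge for $D\geq3$ and gravity for $D\geq4$.

Let us now drop locality and allow formal series in derivatives. We take the
free model (\ref{L}), for which $\Sigma$ has coordinates $(X,n_I,z_i)$ and
$K$ is spanned by $T$, the generators of $H$ and $\partial/\partial z_i$.
The forms $\theta^M$ are couplings in the sense of (\ref{ser}), once the
frames of $g$ are identified with those of $\eta$ by the matrix
$(1+\eta^{-1}h)^{-1/2}$. Re-expansion of the fields about $X$ multiplies $a$
by the invertible series $e^{k\cdot z}$, so we may use $X$ in place of $x$
in (\ref{main}).

Let $\theta$ be consistent, and suppose that it agrees below order $n$ with
some $\theta'=\theta^M$. For $n=1$ this holds with $M=m$. The generators of
$H$ and $\partial/\partial z_i$ lie in the kernel of every $d\theta^M$ and
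do not move $X$. For these $V$, Eq.~(\ref{main}) says that $Va(T)=0$ on the
hyperplane $k\cdot p=0$. Define $c$ as the result of the substitution
$$
k_j\ \to\ k_j+\frac{k\cdot p}{n\,m^2}\,p,\qquad j=1,\dots,n,
$$
in $a(T)$. This substitution is a projection onto the hyperplane. It is
symmetric in the $n$ fields and commutes with $V$. Hence $Vc=0$, i.e.\ $c$
is $H$-invariant and independent of $z_i$. We can therefore add to $M$ the
term of order $n$ which corresponds to $-c\,e^{k\cdot X}/m$. Since
$(n_0\cdot dX)(T)=-m$, this replaces $a(T)$ by $a(T)-c$, which vanishes on
the hyperplane. The remaining difference $\Delta$ can be removed, and
induction on $n$ gives the third result.

\medskip\noindent
{\bf (C)} {\it As a formal series in the fields and their derivatives, every
consistent coupling of the free model (\ref{L}) is equivalent to
$\theta^M$ for some $H$-invariant function $M$ of the frame and of the
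fields and their derivatives at the center of mass.}

\medskip
By (\ref{free}), the same proof applies to each connected component of the
positive energy surface (\ref{con}). We have not imposed Lorentz or gauge
invariance on the couplings. Both hold when $M$ is a scalar built from
$n_0$, $S$, the field strength, the curvature and their covariant
derivatives.

\section{On the quantum spectrum}

By (A), the physical phase space of the free model is the coadjoint orbit of
the Poincar\'e group with mass $m$ and spins $s_j$. Its quantization is
known \cite{sou,lsh}, and we only indicate which spins occur.

A rotation of the pairs $(n_{2j-1},n_{2j})$ through angles $\phi_j(\tau)$ at
fixed $X$ and $x$ changes $L$ by $\sum_js_j\dot\phi_j$. For $D\geq4$ we lift
the frames to the spin group. The rotation is then a closed loop if the
total angles are $2\pi\nu_j$, where the $\nu_j$ are integers with an even
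sum. Invariance of $\exp(i\int Ld\tau)$ requires $\sum_js_j\nu_j$ to be an
integer for all such $\nu_j$. This means that the $s_j$ are all integer or
all half-integer. With the $s_j$ ordered as a dominant weight, geometric
quantization of the orbit gives the unitary irreducible representation of
mass $m$ whose little group highest weight is $(s_1,\dots,s_r)$. For $D=3$
we lift the frames to the universal covering group. There the rotations
never close, and $s_1$ is any nonzero real number. Thus the single
Lagrangian (\ref{L}) covers bosons, fermions, mixed symmetry representations
and anyons.

\section{Discussion and outlook}

We have seen that fixed mass and spin, the velocity of light and interaction
with general fields are compatible. What has to be given up is locality at
the trembling point. Eq.~(\ref{hyp}) shows the reason: for a field which is
static in the rest frame, it forces the vertex to contain the factor
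$e^{-k\cdot z}$, which moves the field from $x$ to $X$. As in the free model
of ref.~\cite{kp}, the light-like curve is not gauge invariant. This is so
for any trembling particle of fixed mass \cite{kl,br}, because the shift $T$
along the momentum is a gauge transformation.

The same factor explains why the pseudoclassical Dirac particle \cite{ps}
escapes (B). There the displacement from the center of mass is
$z^\mu=i\xi^\mu\xi_5/m$, with Grassmann variables $\xi^\mu$ and $\xi_5$.
Hence $e^{-k\cdot z}=1-k\cdot z$ is a polynomial, which is impossible for a
nonzero real $z$. The Taylor series of $A_\mu(x-z)$ also terminates when the
potential is a polynomial, in agreement with the known consistent couplings
to uniform fields \cite{der}. Light-like models with local interaction, such
as that of ref.~\cite{hes}, escape (B) because they do not satisfy (i).

Our results on interaction are classical. Statement (A) is exact, but it is
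restricted to trembling curves and regular backgrounds. Statements (B) and
(C) concern expansions about the free theory which preserve its gauge
symmetry, and we make no claim about the convergence of the series in (C).

Two problems seem worth further study. The first is the quantization of the
interacting model. The second is the quantum counterpart of (B). For a
finite spin the displacement $z$ becomes an operator, and the quantum theory
should show how its algebra allows local wave equations with finitely many
components.

\end{document}
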